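\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\br}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Simplex bounds for asymptotic quantization\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic quantization error of a measure on a $d$-dimensional Riemannian manifold is governed by Zador's constant, which is unknown for $d\ge3$. Conway and Sloane conjectured in 1985 that no quantizer does better than a tiling by regular simplices would. We prove their bound in every dimension, and for every order $r\ge2$, for periodic quantizers whose Delaunay faces contain their circumcenters. For arbitrary periodic quantizers we prove two further simplex bounds, again in every dimension: one for the relative variance of the squared error, and one for the ratio of the largest error to the root mean square error. The variance bound is attained for $d\le2$ and is asymptotically optimal as $d\to\infty$. The conjecture for arbitrary quantizers is not settled here.
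\end{abstract}

\tableofcontents

\section{Introduction}

To quantize a probability measure is to replace it by $N$ points, chosen so that a random sample is on average as close as possible to one of them. The points may be the words of a code, the nodes of a quadrature rule, or facilities serving a population; see \cite{GL} for the theory and its uses. For large $N$, the dependence of the optimal error on the measure and on the ambient manifold is well understood. What is not understood is the constant in front, which expresses how well space can be divided into nearly round cells. This paper is about that constant.

\begin{defi}
Let $\mu$ be a probability measure on a complete Riemannian manifold $\M$ of dimension $d$, and let $r\ge1$. We set
$$
V_{N,r}(\mu):=\inf_{\alpha\subset\M,\ |\alpha|\le N}\int_\M\dist(x,\alpha)^r\,d\mu(x),
\qquad
Q_r([0,1]^d):=\inf_{N\ge1}N^{r/d}\,V_{N,r}\bigl(\one_{[0,1]^d}\,dx\bigr).
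$$
\end{defi}

In $\br^d$ the next result goes back to Zador \cite{Z}; see \cite[Theorem 6.2]{GL}. For manifolds it is due to Gruber \cite{Gr}, Kloeckner \cite{K} and Iacobelli \cite{I}. Compactness of the support can be replaced by a growth condition that depends on the geometry \cite{I,AI1}.

\begin{thm}\label{thm:zador}
If $\mu$ has compact support and absolutely continuous part $h\,d\vol$, then
$$
\lim_{N\to\infty}N^{r/d}V_{N,r}(\mu)=Q_r([0,1]^d)\Bigl(\int_\M h^{d/(d+r)}\,d\vol\Bigr)^{(d+r)/d}.
$$
\end{thm}

A set $\alpha\subset\br^d$ is \emph{periodic} if it is a nonempty finite union of translates of a lattice of rank $d$. We write $\rho(\alpha)$ for its number of points per unit volume, $\av{u}$ for the mean value of a periodic function $u$, and
$$
M_r(\alpha):=\av{\dist(\cdot,\alpha)^r}.
$$
With this notation,\footnote{Repeating an $N$-point set by $\mathbb Z^d$ gives a periodic set of density at most $N$ and does not increase the error on the cube. Conversely, if $\alpha$ is periodic, the points of $\frac1n\alpha$ that are nearest to some point of the cube number at most $(\rho(\alpha)+o(1))n^d$, and their error is $(M_r(\alpha)+o(1))n^{-r}$.}
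\begin{equation}\label{eq:periodic}
Q_r([0,1]^d)=\inf_{\alpha\text{ periodic}}\rho(\alpha)^{r/d}M_r(\alpha).
\end{equation}

For $d=2$, the moment theorem of Fejes T\'oth \cite{FT} shows that the infimum is attained by the vertices of the tiling by equilateral triangles. For $d\ge3$ Gersho \cite{Ge} conjectured that it is attained by a tiling with congruent Voronoi cells, and this is open. When $r=2$, the best \emph{lattice} is known for $d=3$ \cite{BS} and $d=4$ \cite{Li}, and the body-centered cubic lattice is stable under small perturbations \cite{AI2,LX}. The standard lower bound is the \emph{ball bound}, obtained by pretending that every cell is a ball; for lattices it was improved in \cite{Li}.

Regular simplices do not tile $\br^d$ when $d\ge3$, but one can still compute what such a tiling would achieve.

\begin{defi}
Let $\Delta$ be a regular $d$-simplex with edge length $\sqrt2$. Let $\delta(x)$ be the distance from $x\in\Delta$ to the nearest vertex, and let $\omega$ be the fraction of a small ball around a vertex that lies in $\Delta$. We set
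$$
\rho_\Delta:=\frac{(d+1)\,\omega}{|\Delta|},\qquad
m_r:=\frac1{|\Delta|}\int_\Delta\delta^r\,dx,\qquad
S_{r,d}:=\rho_\Delta^{r/d}\,m_r .
$$
\end{defi}

Rogers \cite{Ro} proved that this fictitious tiling bounds the density of ball packings, and Coxeter, Few and Rogers \cite{CFR} proved that it bounds the density of coverings. Conway and Sloane \cite{CS} conjectured the corresponding statement for quantization:
\begin{equation}\label{eq:CS}
\rho(\alpha)^{2/d}M_2(\alpha)\ge S_{2,d}\qquad\text{for every periodic }\alpha\subset\br^d .
\end{equation}
Their bound is the usual benchmark for new quantizers \cite{AA,O}. Its analogue for $d+2$ points on the sphere $\mathbb S^d$ was proved very recently in \cite{JLTW}, after the Gaussian version \cite{Mu}. Those arguments are tied to that number of points.

Our first result proves \eqref{eq:CS}, in all dimensions, under one geometric hypothesis. A \emph{Delaunay face} of $\alpha$ is the convex hull $\sigma$ of all points of $\alpha$ nearest to some $x\in\br^d$. Its vertices lie on a sphere whose center $c_\sigma$ is in the affine hull of $\sigma$. We denote the radius of this sphere by $R_\sigma$.

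\begin{defi}
A periodic set is \emph{well-centered} if $c_\sigma\in\sigma$ for each of its Delaunay faces $\sigma$.
\end{defi}

The term comes from mesh generation \cite{VHGR}. Here the faces need not be simplices, and $c_\sigma$ may lie on the boundary of $\sigma$. No symmetry is assumed, and the number of neighbors of a point is not restricted.

\begin{thm}\label{thm:wc}
Let $d\ge1$, and let $\alpha\subset\br^d$ be a well-centered periodic set, dilated so that $\rho(\alpha)=\rho_\Delta$. For every convex nondecreasing $\psi:[0,\infty)\to\br$,
$$
\av{\psi(\dist(\cdot,\alpha)^2)}\ge\frac1{|\Delta|}\int_\Delta\psi(\delta^2)\,dx .
$$
In particular, every well-centered periodic set satisfies $\rho(\alpha)^{r/d}M_r(\alpha)\ge S_{r,d}$ for all $r\ge2$.
\end{thm}

The class contains the best known quantizers in dimensions $3$, $4$, $8$ and $24$.\footnote{The Delaunay cells of $D_4$ and $E_8$ are regular polytopes. Those of the body-centered cubic lattice are vertex-transitive tetrahedra with acute faces. For the Leech lattice, the vertices of a face satisfy $|v_i-v_j|^2=4-2C_{ij}$, where $C$ is a Cartan matrix whose components are all of finite type or all of affine type \cite[Chapters 23 and 25]{SPLAG}. In either case some positive probability vector $\lambda$ has $C\lambda$ constant, and then $\sum\lambda_iv_i$ is the circumcenter.}
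The table lists values of $\rho^{2/d}M_2/d$; see \cite{SPLAG,AA}. The entry for the Leech lattice is a numerical estimate.
\begin{center}
\begin{tabular}{c|c|c|l}
$d$&ball bound&$S_{2,d}/d$&best known\\ \hline
3&0.07697&0.07787&0.07854 (body-centered cubic)\\
8&0.07045&0.07164&0.07168 ($E_8$)\\
24&0.06475&0.06561&0.06577 (Leech)
\end{tabular}
\end{center}
For instance, no well-centered set improves on $E_8$ by more than $0.07\%$, whereas the ball bound leaves a gap of $1.7\%$.

The intuition behind \eqref{eq:CS} is that Voronoi cells cannot, on average, be rounder than those of the fictitious tiling. Our second result proves this for \emph{every} periodic set, when roundness is measured by the fluctuations of the error.

\begin{thm}\label{thm:general}
Let $d\ge1$. Every periodic set $\alpha\subset\br^d$ satisfies
\begin{equation}\label{eq:var}
\frac{M_4(\alpha)}{M_2(\alpha)^2}\ge\frac{m_4}{m_2^2}
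\end{equation}
and
\begin{equation}\label{eq:cov}
\frac{\max\dist(\cdot,\alpha)^2}{M_2(\alpha)}\ge\frac{\max\delta^2}{m_2}
=d\,\Bigl(\sum_{k=1}^d\frac{k}{k+2}\Bigr)^{-1}.
\end{equation}
\end{thm}

Equivalently, both inequalities hold for any finite set in any flat torus. They are equalities for $\mathbb Z$ and for the hexagonal lattice. From \eqref{eq:periodic}, \eqref{eq:var} and Theorem \ref{thm:zador} we obtain at once:

\begin{cor}\label{cor:Q}
In every dimension,
$$
\frac{Q_4([0,1]^d)}{S_{4,d}}\ge\Bigl(\frac{Q_2([0,1]^d)}{S_{2,d}}\Bigr)^2 .
$$
If $\mu$ is the normalized volume of a compact $d$-dimensional Riemannian manifold, then $\lim_{N}V_{N,4}(\mu)/V_{N,2}(\mu)^2\ge m_4/m_2^2$.
\end{cor}

The bound \eqref{eq:var} is also optimal in high dimension, where it is matched by independent random points. Thus, to leading order, no quantizer has a more concentrated error than a random one.

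\begin{cor}\label{cor:high}
As $d\to\infty$,
$$
\inf_{\alpha\subset\br^d\text{ periodic}}\frac{M_4(\alpha)-M_2(\alpha)^2}{M_2(\alpha)^2}=\Bigl(\frac{2\pi^2}{3}+o(1)\Bigr)\frac1{d^2}.
$$
\end{cor}

Both theorems rest on a monotonicity property of Delaunay tilings: a suitable average size of the $k$-dimensional faces, measured against the regular $k$-simplex, increases with $k$ (Lemma \ref{lem:mono}). For Theorem \ref{thm:wc} we combine it with two ideas that go back to \cite{Ro,CFR}, namely dissecting the cells along flags of faces and applying Jensen's inequality to an integral formula for solid angles. If $\alpha$ is not well-centered, the pieces of our dissection carry signs, as in \cite{EGMN}, and Jensen's inequality is unavailable. For Theorem \ref{thm:general} we replace it by a test function, which counts dimensions in Edelsbrunner's mixed complex \cite{E} and is controlled by a Jacobian identity. We have not been able to extend that argument from the square to the other convex functions needed for \eqref{eq:CS}. So we do not prove \eqref{eq:CS} for sets that are not well-centered.

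Section \ref{sec:common} contains the steps shared by the two proofs. Theorem \ref{thm:wc} is proved in Section \ref{sec:wc}, Theorem \ref{thm:general} in Section \ref{sec:general}, and Corollary \ref{cor:high} in Section \ref{sec:high}.

\section{Proof of Theorems \ref{thm:wc} and \ref{thm:general}: the common part}\label{sec:common}

In this section $\alpha$ is an arbitrary periodic set. We fix a period lattice, denote its covolume by $W$, and put $f:=\dist(\cdot,\alpha)^2$. The symbol $|K|$ is the volume of a polytope $K$ in its own dimension; a point has volume $1$.

\subsection{Averages over faces}

We use the standard duality between the Delaunay and Voronoi tilings. For a Delaunay face $\sigma$ of dimension $k$, let $\sigma^*$ be the set of $x$ such that every vertex of $\sigma$ is a nearest point of $\alpha$ to $x$. It is a polytope of dimension $d-k$. The affine hulls of $\sigma$ and $\sigma^*$ are orthogonal and meet at $c_\sigma$. The map $\sigma\mapsto\sigma^*$ is an inclusion-reversing bijection onto the faces of the Voronoi cells.

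For $x\in\sigma^*$ we have $f(x)=R_\sigma^2+|x-c_\sigma|^2$. For $y\in\sigma$ we define $g(y):=R_\sigma^2-|y-c_\sigma|^2$, so that
\begin{equation}\label{eq:fg}
f(x)-g(y)=|x-y|^2\qquad\text{for }(x,y)\in\sigma^*\times\sigma .
\end{equation}
If $\sigma\subset\tau$, taking $x\in\tau^*$ in \eqref{eq:fg} shows that the definitions of $g$ on $\sigma$ and on $\tau$ agree.

We write $\sigma\prec\tau$ when $\sigma$ is a facet of $\tau$. In that case let $n_{\sigma\tau}$ be the inner unit normal of $\tau$ along $\sigma$. It is also the outer unit normal of $\sigma^*$ along its facet $\tau^*$. Since $c_\sigma$ is the projection of $c_\tau$ on the affine hull of $\sigma$, there is a real number $h_{\sigma\tau}$ with
\begin{equation}\label{eq:h}
c_\tau-c_\sigma=h_{\sigma\tau}n_{\sigma\tau},\qquad R_\tau^2-R_\sigma^2=h_{\sigma\tau}^2 .
\end{equation}
This number is both the signed distance from $c_\tau$ to the facet $\sigma$ of $\tau$ and the signed distance from $c_\sigma$ to the facet $\tau^*$ of $\sigma^*$. Each is counted positively on the side of the polytope.

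Apply the divergence theorem on $\tau$ to the fields $y-c_\tau$ and $g(y)(y-c_\tau)$. If $\dim\tau=k\ge1$, we get
\begin{equation}\label{eq:div1}
\sum_{\sigma\prec\tau}h_{\sigma\tau}|\sigma|=k|\tau|,\qquad
\sum_{\sigma\prec\tau}h_{\sigma\tau}\int_\sigma g=(k+2)\int_\tau g-2R_\tau^2|\tau| .
\end{equation}
In the same way, if $\dim\sigma=k<d$, the fields $x-c_\sigma$ and $f(x)(x-c_\sigma)$ on $\sigma^*$ give
\begin{equation}\label{eq:div2}
\sum_{\tau\succ\sigma}h_{\sigma\tau}|\tau^*|=(d-k)|\sigma^*|,\qquad
\sum_{\tau\succ\sigma}h_{\sigma\tau}\int_{\tau^*}f=(d-k+2)\int_{\sigma^*}f-2R_\sigma^2|\sigma^*| .
\end{equation}

Let $\D_k$ be the finite set of $k$-dimensional Delaunay faces modulo periods, and let $w_k:=\sum_{\sigma\in\D_k}|\sigma||\sigma^*|$. Summing $h_{\sigma\tau}|\sigma||\tau^*|$ in two ways gives $kw_k=(d-k+1)w_{k-1}$. Since $w_0=W$, we find
$$
w_k=\binom dkW,
$$
an identity that appears in \cite{EN}. For a function $u$ of $(\sigma,x,y)$ that is invariant under periods, define the average
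$$
\E_k\,u:=\frac1{w_k}\sum_{\sigma\in\D_k}\int_{\sigma^*}\int_\sigma u(\sigma,x,y)\,dy\,dx ,
$$
and set
$$
F_k:=\E_kf(x),\qquad G_k:=\E_kg(y),\qquad b_k:=\E_kR_\sigma^2 .
$$
Thus $F_0=M_2(\alpha)$, $F_d=b_d$ and $G_0=b_0=0$.

\begin{lem}\label{lem:rec}
For $1\le k\le d$,
\begin{equation}\label{eq:rec}
2b_k=(k+2)G_k-kG_{k-1}.
\end{equation}
Moreover, for $0\le k\le d$,
\begin{equation}\label{eq:closed}
G_k=\sum_{j=0}^k\frac{2(j+1)\,b_j}{(k+1)(k+2)},\qquad
F_k=\sum_{j=k}^d\frac{2(d-j+1)\,b_j}{(d-k+1)(d-k+2)} .
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
M_2(\alpha)=\frac1{d+1}\sum_{k=1}^dG_k .
\end{equation}
\end{lem}

\begin{proof}
Multiply the second identity in \eqref{eq:div1} by $|\tau^*|$ and sum over $\tau\in\D_k$. By the first identity in \eqref{eq:div2}, the left-hand side becomes $(d-k+1)w_{k-1}G_{k-1}=kw_kG_{k-1}$. This proves \eqref{eq:rec}. Exchanging the roles of \eqref{eq:div1} and \eqref{eq:div2} gives
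$$
2b_k=(d-k+2)F_k-(d-k)F_{k+1}\qquad(0\le k<d).
$$
After multiplication by $k+1$ and by $d-k+1$ respectively, the two recursions telescope to \eqref{eq:closed}. Finally,
$$
\sum_{k=j}^d\frac{2(j+1)}{(k+1)(k+2)}=\frac{2(d-j+1)}{d+2},
$$
so \eqref{eq:closed} gives $\sum_kG_k=(d+1)F_0$.
\end{proof}

Formula \eqref{eq:energy} is a polyhedral form of the classical expression of the Monge--Amp\`ere energy as an average over mixed Monge--Amp\`ere measures.

\subsection{A monotonicity property}

Let $\beta_k:=k/(k+1)$. This is the squared circumradius of a $k$-face of $\Delta$. If we put $b_j=\beta_j$ in \eqref{eq:closed}, we get $G_k=k/(k+2)$. We therefore normalize by setting
$$
a_k:=\frac{k+2}{k}\,G_k\qquad(1\le k\le d).
$$
Then \eqref{eq:rec} reads
\begin{equation}\label{eq:ba}
b_1=\beta_1a_1,\qquad
b_k=\beta_ka_k+\frac{k(k-1)}{2(k+1)}\,(a_k-a_{k-1})\quad(2\le k\le d).
\end{equation}

\begin{lem}\label{lem:mono}
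We have $b_k\ge\beta_ka_k$ for $1\le k\le d$, and $a_1\le a_2\le\dots\le a_d$.
\end{lem}

\begin{proof}
Triangulate a face $\sigma\in\D_k$ without adding vertices, and let $v_0,\dots,v_k$ be the vertices of one of the simplices. The barycentric coordinates $\lambda_i$ of a uniform point of this simplex satisfy $\E\lambda_i\lambda_j=\frac{1+\one_{i=j}}{(k+1)(k+2)}$. Hence, as in \cite{Ra}, the mean of $|y-c_\sigma|^2$ over the simplex is
$$
\frac{(k+1)R_\sigma^2+\bigl|\sum_i(v_i-c_\sigma)\bigr|^2}{(k+1)(k+2)}\ge\frac{R_\sigma^2}{k+2}.
$$
It follows that $G_k\le\frac{k+1}{k+2}b_k$, which is the first assertion. The second follows from the first and \eqref{eq:ba}.
\end{proof}

\subsection{Comparison with the regular simplex}

Let $U_1,\dots,U_d$ be independent and uniform on $[0,1]$, and let $\kappa_t:=\#\{j:U_j\le t\}$. Arrange the numbers $1-U_j$ as $s_1\ge\dots\ge s_d$, and put $s_{d+1}:=0$. For $v=(v_1,\dots,v_d)$, with the convention $v_0=0$, define
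\begin{equation}\label{eq:Y}
Y(v):=\sum_{k=1}^dv_k\,(s_k^2-s_{k+1}^2)=\int_0^12(1-t)\,v_{\kappa_t}\,dt,
\qquad Z(v):=\frac{Y(v)}{s_1^2}.
\end{equation}
Both random variables are linear in $v$, and they are almost surely positive if $v_1,\dots,v_d>0$. The ratios $s_2/s_1,\dots,s_d/s_1$ are the order statistics of $d-1$ independent uniform variables, and they are independent of $s_1$. So $Z$ is independent of $s_1$.

These variables have a geometric meaning. Given a point $c$, orthonormal vectors $n_k$ and numbers $h_k>0$, consider the simplex
\begin{equation}\label{eq:T}
T=\Bigl\{c+\sum_{k=1}^ds_kh_kn_k\ :\ 1\ge s_1\ge\dots\ge s_d\ge0\Bigr\},\qquad |T|=\frac{h_1\cdots h_d}{d!},
\end{equation}
and put $v_k=h_1^2+\dots+h_k^2$. A uniform point of $T$ is at squared distance $Y(v)$ from $c$. The ray from $c$ through this point leaves $T$ at squared distance $Z(v)$. Let $B$ be the unit ball, and let $\omega_T$ be the fraction of a small ball around $c$ that lies in $T$. Integration in polar coordinates gives
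\begin{equation}\label{eq:angle}
|T|\;\E\,Z(v)^{-d/2}=|B|\,\omega_T .
\end{equation}
The barycentric subdivision of $\Delta$ consists of such simplices, with $v=\beta$ and with $c$ the nearest vertex of $\Delta$. Therefore
\begin{equation}\label{eq:model}
\delta^2\text{ has the law of }Y(\beta),\qquad \E\,Z(\beta)^{-d/2}=|B|\,\rho_\Delta .
\end{equation}

The next lemma turns Lemma \ref{lem:mono} into a comparison between $b=(b_1,\dots,b_d)$ and $\beta$.

\begin{lem}\label{lem:comp}
Let $\varphi$ be a nondecreasing real function on $[\frac12,1]$ with $\E[\varphi(Z(\beta))\,Z(\beta)]=0$. Then
$$
\E[\varphi(Z(\beta))\,Z(b)]\ge0 .
$$
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_{d-1}$ be independent and uniform on $[0,1]$, and let $K(t):=1+\#\{j:\xi_j>t\}$. We can realize $Z$ as
$$
Z(v)=\int_0^12t\,v_{K(t)}\,dt .
$$
Since $\beta_k$ increases with $k$, the variable $\varphi(Z(\beta))$ is a symmetric function $H(\xi)$, nondecreasing in each argument. We have
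$$
\E[H\,Z(v)]=\sum_{k=1}^du_kv_k,\qquad u_k:=\int_0^12t\,\E\bigl[H\,\one_{K(t)=k}\bigr]\,dt .
$$

We first describe the numbers $u_k$. The function $2t$ is the density of the larger of two further independent uniform variables. Arrange all $d+1$ variables as $V_1>\dots>V_{d+1}$. The ranks of the two new ones form a uniformly distributed pair $k<l$, independent of $V$, and $K$ takes the value $k$ at the larger one. Hence
$$
u_k=\binom{d+1}2^{-1}\sum_{l=k+1}^{d+1}\gamma_{kl},\qquad \gamma_{kl}:=\E\,H\bigl((V_j)_{j\ne k,l}\bigr).
$$
Deleting a smaller variable leaves larger ones behind, so $\gamma_{kl}$ is nondecreasing in $k$ and in $l$. Its average over $l>k$ is therefore nondecreasing in $k$. In other words, $u_k/(d+1-k)$ is nondecreasing. This has two consequences:
\begin{equation}\label{eq:signs}
u_m\ge0\ \Longrightarrow\ u_k\ge0\ \text{ for }k\ge m,\qquad
u_m<0\ \Longrightarrow\ u_k\le u_m\ \text{ for }k\le m .
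\end{equation}

The hypothesis says that $\sum_k\beta_ku_k=0$. Thus, by \eqref{eq:ba},
$$
\sum_{k=1}^du_kb_k=\sum_{m=2}^d(a_m-a_{m-1})\,C_m,\qquad
C_m:=\frac{m(m-1)}{2(m+1)}\,u_m+\sum_{k\ge m}\beta_ku_k .
$$
By Lemma \ref{lem:mono}, it is enough to show that $C_m\ge0$. If $u_m\ge0$, this follows from \eqref{eq:signs}. If $u_m<0$, we use \eqref{eq:signs} and $\beta_k\ge\frac12$ to get
$$
C_m=\frac{m(m-1)}{2(m+1)}\,u_m-\sum_{k=1}^{m-1}\beta_ku_k
\ge|u_m|\Bigl(\frac{m-1}2-\frac{m(m-1)}{2(m+1)}\Bigr)>0 .
$$
This proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:wc}: well-centered sets}\label{sec:wc}

\subsection{Dissection along flags}

Let $\alpha$ be well-centered. Then $h_{\sigma\tau}\ge0$ whenever $\sigma\prec\tau$. By the second interpretation of $h_{\sigma\tau}$, it follows that $c_\sigma\in\sigma^*$ for every $\sigma$. We may therefore cut each Voronoi face $\sigma^*$ into cones with apex $c_\sigma$ over its facets.

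Doing so in all dimensions dissects the Voronoi cell of a point $\sigma_0\in\alpha$ into the simplices with vertices $c_{\sigma_0},\dots,c_{\sigma_d}$, one for each flag $\sigma_0\prec\sigma_1\prec\dots\prec\sigma_d$. We discard those of volume zero. The normal $n_{\sigma_{k-1}\sigma_k}$ is parallel to $\sigma_k$ and orthogonal to $\sigma_{k-1}$, so the normals along a flag are orthonormal. By \eqref{eq:h}, each piece has the form \eqref{eq:T}, with
$$
c=\sigma_0,\qquad h_k=h_{\sigma_{k-1}\sigma_k},\qquad v_k=R_{\sigma_k}^2 .
$$

Choose a flag modulo periods at random, with probability $h_1\cdots h_d/(d!\,W)$, independently of $s_1,\dots,s_d$. Then $v$ is a random vector, and the value of $f$ at a uniform point has the law of $Y(v)$. The fractions $\omega_T$ add up to $1$ around each point of $\alpha$. Summing \eqref{eq:angle} over the pieces, we obtain the second of the identities
\begin{equation}\label{eq:flag}
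\av{\psi(f)}=\E\,\psi(Y(v)),\qquad |B|\,\rho(\alpha)=\E\,Z(v)^{-d/2}.
\end{equation}

We now compute the mean of $v$. Iterate the first identities in \eqref{eq:div1} and \eqref{eq:div2}. For $\sigma\in\D_k$, the probability that $\sigma_k=\sigma$ is then
$$
\frac{k!\,|\sigma|\cdot(d-k)!\,|\sigma^*|}{d!\,W}=\frac{|\sigma||\sigma^*|}{w_k}.
$$
Hence $\E\,v=b$. Since $Y$ and $Z$ are linear in $v$, Jensen's inequality at fixed $s_1,\dots,s_d$ turns \eqref{eq:flag} into
\begin{equation}\label{eq:jensen}
\av{\psi(f)}\ge\E\,\psi(Y(b)),\qquad |B|\,\rho(\alpha)\ge\E\,Z(b)^{-d/2}.
\end{equation}

\subsection{Lower bound for the error}

Assume that $\rho(\alpha)=\rho_\Delta$. By \eqref{eq:model} and \eqref{eq:jensen},
\begin{equation}\label{eq:dens}
\E\,Z(b)^{-d/2}\le\E\,Z(\beta)^{-d/2}.
\end{equation}
The function $\Psi_0(u):=\E\,\psi(s_1^2u)$ is convex and nondecreasing. By independence, $\E\,\psi(Y(v))=\E\,\Psi_0(Z(v))$ for $v=b$ and for $v=\beta$.

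With primes denoting right derivatives, define $\lambda\ge0$ and $\Psi$ by
$$
\frac{\lambda d}{2}\,\E\,Z(\beta)^{-d/2}=\E\bigl[\Psi_0'(Z(\beta))\,Z(\beta)\bigr],
\qquad \Psi(u):=\Psi_0(u)+\lambda u^{-d/2}.
$$
Then $\Psi$ is convex on $(0,\infty)$, and $\varphi=\Psi'$ satisfies the hypothesis of Lemma \ref{lem:comp}. Therefore
$$
\E\,\Psi(Z(b))-\E\,\Psi(Z(\beta))\ge\E\bigl[\Psi'(Z(\beta))\,(Z(b)-Z(\beta))\bigr]\ge0 .
$$
Together with \eqref{eq:dens}, this gives $\E\,\psi(Y(b))\ge\E\,\psi(Y(\beta))$. The first assertion of Theorem \ref{thm:wc} now follows from \eqref{eq:jensen} and \eqref{eq:model}. For the second, take $\psi(u)=u^{r/2}$ and note that $\rho^{r/d}M_r$ is invariant under dilations. \qed

\section{Proof of Theorem \ref{thm:general}: arbitrary sets}\label{sec:general}

Now $\alpha$ is any periodic set, so the numbers $h_{\sigma\tau}$ may be negative. The results of Section \ref{sec:common} remain available, but the dissection of Section \ref{sec:wc} does not. We shall construct functions $k_t$ on $\br^d$ that play the role of the variables $\kappa_t$.

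\subsection{The mixed complex}

Fix $t\in(0,1)$ and $z\in\br^d$. The function
$$
f(x)-|x|^2=\min_{a\in\alpha}\bigl(|a|^2-2a\cdot x\bigr)
$$
is concave. Its superdifferential at $x$ is $-2\sigma(x)$, where $\sigma(x)$ is the convex hull of the points of $\alpha$ nearest to $x$. Hence $x\mapsto f(x)-|x-z|^2/t$ is uniformly concave and has exactly one maximizer. The condition for a maximum is $z\in(1-t)x+t\,\sigma(x)$. So $z$ has exactly one representation
$$
z=(1-t)\,x_t(z)+t\,y_t(z),\qquad (x_t(z),y_t(z))\in\bigcup_\sigma\sigma^*\times\sigma .
$$
Thus the polytopes $(1-t)\sigma^*+t\sigma$ tile $\br^d$. This is the mixed complex of \cite{E}.

On each of these polytopes $x_t$ is affine. In the interior of the one associated with $\sigma$, we put $k_t(z):=\dim\sigma$ and let $\Pi_t(z)$ be the orthogonal projection on the direction of $\sigma^*$. The map $x_t(z)-z$ is then periodic and Lipschitz, and almost everywhere
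\begin{equation}\label{eq:Dx}
(1-t)\,Dx_t=\Pi_t,\qquad \operatorname{rank}\Pi_t=d-k_t .
\end{equation}

Let $p_k(t):=\binom dkt^k(1-t)^{d-k}$. If $\dim\sigma=k$, the map $(x,y)\mapsto(1-t)x+ty$ on $\sigma^*\times\sigma$ has Jacobian $t^k(1-t)^{d-k}$. So every bounded measurable $u$ with the periods of $\alpha$ satisfies
\begin{equation}\label{eq:mixed}
\av{u\,\one_{k_t=k}}=p_k(t)\;\E_k\,u\bigl((1-t)x+ty\bigr).
\end{equation}
In particular, for each fixed $t$, the function $k_t$ has the same binomial law as $\kappa_t$.

The next two lemmas compare joint moments. They show that, in the sense we need, $k_t$ is at least as correlated with $f$ as $\kappa_t$ is with $Y(b)$, and at most as correlated with $k_{t'}$ as $\kappa_t$ is with $\kappa_{t'}$.

\subsection{Correlation with the error}

\begin{lem}\label{lem:one}
We have $\av{f}=\E\,Y(b)$. For all $t,\theta\in(0,1)$,
$$
\av{f\,\theta^{k_t}}\le\E\bigl[Y(b)\,\theta^{\kappa_t}\bigr].
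$$
\end{lem}

\begin{proof}
We begin with the right-hand side. Condition on $\kappa_t=k$, and let $q\in[0,1]$. Then $\kappa_{tq}$ is binomial with parameters $(k,q)$, and $\kappa_{t+(1-t)q}-k$ is binomial with parameters $(d-k,q)$. Split the integral in \eqref{eq:Y} at $t$, and use
$$
\int_0^1\binom njq^j(1-q)^{n-j}\,dq=\frac1{n+1},\qquad
\int_0^12q\binom njq^j(1-q)^{n-j}\,dq=\frac{2(j+1)}{(n+1)(n+2)} .
$$
In view of \eqref{eq:closed}, the result is
\begin{equation}\label{eq:cond}
\E[Y(b)\mid\kappa_t=k]=2tL_k-t^2G_k+(1-t)^2F_k,\qquad L_k:=\frac1{k+1}\sum_{j=0}^kb_j .
\end{equation}
The same computation with $t=0$ and $k=0$ gives $\E\,Y(b)=F_0=\av f$.

We turn to the left-hand side. For $(x,y)\in\sigma^*\times\sigma$, put
$$
\chi(t):=f\bigl((1-t)x+ty\bigr)+t^2g(y)-(1-t)^2f(x).
$$
By \eqref{eq:fg},
$$
\chi(t)=\Bigl[f\bigl(x+t(y-x)\bigr)-t^2|y-x|^2\Bigr]+(2t-1)f(x).
$$
Since $f-|\cdot|^2$ is concave, $\chi$ is concave. Also $\chi(0)=0$. Consequently
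$$
\ell_k(t):=\frac{\E_k\,\chi(t)}{2t}
$$
is a nonincreasing function of $t$. By \eqref{eq:mixed},
$$
\av{f\,\one_{k_t=k}}=p_k(t)\bigl(2t\,\ell_k(t)-t^2G_k+(1-t)^2F_k\bigr).
$$
Comparing with \eqref{eq:cond}, we obtain, for every $\theta\in(0,1]$,
\begin{equation}\label{eq:diff}
\av{f\,\theta^{k_t}}-\E\bigl[Y(b)\,\theta^{\kappa_t}\bigr]=2t\sum_{k=0}^d\theta^kp_k(t)\,\bigl(\ell_k(t)-L_k\bigr).
\end{equation}
For $\theta=1$ the left-hand side vanishes. Hence
\begin{equation}\label{eq:zero}
\sum_{k=0}^dp_k(t)\,\bigl(\ell_k(t)-L_k\bigr)=0\qquad\text{for every }t\in(0,1).
\end{equation}
For $\theta<1$, observe that
$$
\theta^kp_k(t)=(1-t+\theta t)^d\,p_k(t_*),\qquad t_*:=\frac{\theta t}{1-t+\theta t}<t .
$$
Since $\ell_k(t)\le\ell_k(t_*)$, identity \eqref{eq:zero} at $t_*$ shows that \eqref{eq:diff} is nonpositive.
\end{proof}

\subsection{Correlation between two times}

\begin{lem}\label{lem:two}
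For $0<t\le t'<1$ and $\theta,\theta'\in(0,1)$,
$$
\av{\theta^{k_t}\,\theta'^{\,k_{t'}}}\le\E\bigl[\theta^{\kappa_t}\,\theta'^{\,\kappa_{t'}}\bigr].
$$
\end{lem}

\begin{proof}
The variables $U_j$ are independent, so the right-hand side equals $L^d$, where
$$
L:=\theta\theta't+\theta'(t'-t)+1-t' .
$$
Consider the map
$$
\Phi(z):=\theta\theta'z+\theta'(1-\theta)(1-t)\,x_t(z)+(1-\theta')(1-t')\,x_{t'}(z).
$$
Its three coefficients add up to $L$. Hence $\Phi(z)-Lz$ is periodic and Lipschitz. All minors of positive order of the differential of a periodic Lipschitz map have mean zero. Therefore
$$
\av{\det D\Phi}=L^d .
$$

By \eqref{eq:Dx}, almost everywhere
$$
D\Phi=\theta'A+(1-\theta')\Pi_{t'},\qquad A:=\theta I+(1-\theta)\Pi_t .
$$
Here $0<A\le I$ and $\det A=\theta^{k_t}$. Since $\Pi_{t'}^2=\Pi_{t'}$, the matrices $A^{-1}\Pi_{t'}$ and $\Pi_{t'}A^{-1}\Pi_{t'}$ have the same characteristic polynomial. The second one is symmetric and at least $\Pi_{t'}$. Thus
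\begin{align*}
\det D\Phi&=\det A\cdot\det\bigl(\theta'I+(1-\theta')\Pi_{t'}A^{-1}\Pi_{t'}\bigr)\\
&\ge\det A\cdot\det\bigl(\theta'I+(1-\theta')\Pi_{t'}\bigr)=\theta^{k_t}\,\theta'^{\,k_{t'}} .
\end{align*}
Taking mean values proves the lemma.
\end{proof}

\subsection{Lower bound for the fourth moment}

Define the test function
$$
X(z):=\int_0^12(1-t)\,\beta_{k_t(z)}\,dt .
$$
Since $1-\beta_k=\frac1{k+1}=\int_0^1\theta^k\,d\theta$, we have
$$
1-X=\int_0^1\!\!\int_0^12(1-t)\,\theta^{k_t}\,d\theta\,dt,\qquad
1-Y(\beta)=\int_0^1\!\!\int_0^12(1-t)\,\theta^{\kappa_t}\,d\theta\,dt .
$$
Because $k_t$ and $\kappa_t$ have the same law, $\av X=\E\,Y(\beta)$. Integrating Lemmas \ref{lem:one} and \ref{lem:two} gives
$$
\av{f\,(1-X)}\le\E\bigl[Y(b)\,(1-Y(\beta))\bigr],\qquad
\av{(1-X)^2}\le\E\bigl[(1-Y(\beta))^2\bigr].
$$
The first moments agree on both sides. So these inequalities say that
\begin{equation}\label{eq:test}
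\av{fX}\ge\E[Y(b)\,Y(\beta)],\qquad \av{X^2}\le\E[Y(\beta)^2]=m_4 .
\end{equation}

Next apply Lemma \ref{lem:comp} with $\varphi(u)=u-\E[Z(\beta)^2]/\E\,Z(\beta)$. It gives
$$
\E[Z(b)\,Z(\beta)]\ge\frac{\E[Z(\beta)^2]}{\E\,Z(\beta)}\;\E\,Z(b).
$$
Multiply by $\E\,s_1^4$, and recall that $Y=s_1^2Z$ with independent factors. We get
$$
\E[Y(b)\,Y(\beta)]\ge\frac{m_4}{m_2}\,\E\,Y(b)=\frac{m_4}{m_2}\,M_2(\alpha).
$$
Finally, by \eqref{eq:test} and the Cauchy--Schwarz inequality,
$$
M_4(\alpha)\,m_4\ge\av{f^2}\av{X^2}\ge\av{fX}^2\ge\Bigl(\frac{m_4}{m_2}\Bigr)^2M_2(\alpha)^2 .
$$
This is \eqref{eq:var}.

\subsection{Lower bound for the largest error}

The computations that give $\E\,Y(b)=F_0=\frac1{d+1}\sum_kG_k$ use only the formulas \eqref{eq:closed}. We may therefore repeat them with $\beta$ in place of $b$, and we find
\begin{equation}\label{eq:m2}
m_2=\frac1{d+1}\sum_{k=1}^d\frac k{k+2}.
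\end{equation}
By \eqref{eq:energy} and Lemma \ref{lem:mono},
$$
M_2(\alpha)=\frac1{d+1}\sum_{k=1}^d\frac k{k+2}\,a_k\le m_2\,a_d\le m_2\,\frac{b_d}{\beta_d}.
$$
Since $b_d=F_d\le\max f$ and $\beta_d=\max\delta^2$, this proves \eqref{eq:cov}. \qed

\section{Proof of Corollary \ref{cor:high}}\label{sec:high}

Let $I_d$ be the infimum of $M_4/M_2^2$ over all periodic subsets of $\br^d$.

For the lower bound, realize $\Delta$ as the standard simplex in $\br^{d+1}$. A uniform point of $\Delta$ has coordinates $\lambda_j=e_j/(e_0+\dots+e_d)$, where the $e_j$ are independent exponential variables of mean $1$. At this point,
$$
\delta^2=1-2\max_j\lambda_j+\sum_j\lambda_j^2 .
$$
As $d\to\infty$, we have $d\sum_j\lambda_j^2\to2$ and $d\max_j\lambda_j-\max_je_j\to0$ in probability. Moreover, $\max_je_j-\log d$ converges in law to a Gumbel variable, whose variance is $\pi^2/6$. The variance is lower semicontinuous under convergence in law, so
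$$
\liminf_{d\to\infty}d^2\,(m_4-m_2^2)\ge\frac{2\pi^2}3 .
$$
By \eqref{eq:m2}, $m_2\le1$. Hence \eqref{eq:var} gives $\liminf d^2(I_d-1)\ge2\pi^2/3$.

For the upper bound, let $\alpha_N$ be the periodic set generated by $N$ independent uniform points of $\br^d/\mathbb Z^d$. For $s\le\frac12$, a given point is farther than $s$ from $\alpha_N$ with probability $(1-|B|s^d)^N$. As in Zador's random coding bound \cite{Z}, it follows that
$$
\lim_{N\to\infty}(N|B|)^{r/d}\;\E\,M_r(\alpha_N)=\Gamma(1+r/d).
$$
On the other hand, $\E\,M_4(\alpha_N)\ge I_d\,\E[M_2(\alpha_N)^2]\ge I_d\,(\E\,M_2(\alpha_N))^2$. Letting $N\to\infty$, and using $(\log\Gamma)''(1)=\pi^2/6$, we conclude that
$$
I_d\le\frac{\Gamma(1+4/d)}{\Gamma(1+2/d)^2}=1+\frac{2\pi^2}{3d^2}+O(d^{-3}).
$$
This matches the lower bound. \qed

\end{document}
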